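\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{rankagain}{Theorem~\ref{thm:rank}}

\newcommand{\Rmat}{\mathcal{R}}
\newcommand{\rc}{\operatorname{rc}}

\newcommand{\mainstatement}{%
Given positive integers $d_1,\ldots,d_s$, let $K=\sum_{i=1}^{s}d_i(d_i+1)$.
If $G$ is $K$-connected, then $G$ has pairwise edge-disjoint spanning
subgraphs $H_1,\ldots,H_s$ with $H_i$ $d_i$-rigid for $1\le i\le s$.
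When $K\ge4$, some $(K-1)$-connected graph has no such subgraphs.}

\newcommand{\rankstatement}{%
Let $d\ge1$ and $K\ge d(d+1)$ be integers. Suppose that $H=(V,E_H)$ and
$F=(V,E_F)$ are graphs of order $n$ whose union is $K$-connected. If $H$ is
not $d$-rigid, then
\[
r_d(H)\ge dn-\frac{d(d+1)}{K}\,|E_F|.
\]}

\title{A short proof of the sharp connectivity threshold\\
for mixed rigidity packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Bang-Jensen and Yan [{\bf arXiv:2609.24463} (2026)] showed that
vertex-connectivity $K=\sum_{i=1}^{s}d_i(d_i+1)$ forces a packing of spanning
subgraphs that are rigid in dimensions $d_1,\ldots,d_s$, and that $K$ cannot
be lowered when $K\ge4$. Their argument rests on Vill\'anyi's rigidity theorem
and on the Jackson--Jord\'an theorem on connectivity augmentation. We give a
short proof that quotes neither. It adapts Vill\'anyi's random ordering
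argument, and its only external ingredients are the rank of a complete graph,
the two Henneberg extensions and the matroid union theorem. The proof also
shows that the packing still exists after any $K/2$ edges have been deleted.
\end{abstract}

\section{Introduction}

A graph is {\bf $d$-rigid} when it has the same rank in the generic
$d$-dimensional rigidity matroid as the complete graph on its vertex set.
The $1$-rigid graphs are the connected ones. Lov\'asz and Yemini
\cite{LovaszYemini} showed that $6$-connectivity forces $2$-rigidity, and
Vill\'anyi \cite{Villanyi} confirmed their conjecture that
$d(d+1)$-connectivity forces $d$-rigidity.

The study of packings starts with Nash-Williams \cite{NashWilliams} and Tutte
\cite{Tutte}, whose theorem gives $t$ edge-disjoint spanning trees in every
$2t$-edge-connected graph. Jord\'an \cite{Jordan} found $t$ edge-disjoint
$2$-rigid spanning subgraphs in every $6t$-connected graph, and Cheriyan,
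Durand de Gevigney and Szigeti \cite{CDS} packed such subgraphs together with
spanning trees. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV}
obtained the bound $10td(d+1)$ for $t$ subgraphs that are $d$-rigid. They
conjectured that the right value is $td(d+1)$, and that $d(d+1)+2$ is the right
value for one $d$-rigid subgraph and one tree. Bai, Bang-Jensen and Yan
\cite[Theorem~1.3]{BBY} established both conjectures through the following
theorem.

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

The proof in \cite{BBY} uses the matroid union theorem to reduce the packing
to a rank inequality. To obtain that inequality, it applies Vill\'anyi's
theorem and the augmentation theorem of Jackson and Jord\'an
\cite{JacksonJordanAug} to a union of $L$ disjoint copies of a graph,
estimates the fragments and shredders of this union, and lets $L$ tend to
infinity. Dimension one is handled separately.

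We keep the reduction and replace the rest by a direct proof of the next
bound, in which $r_d$ denotes rank in the $d$-dimensional rigidity matroid.
The proof is the same for all $d\ge1$, and Vill\'anyi's theorem comes out as
the case $E_F=\varnothing$.

\begin{theorem}\label{thm:rank}
\rankstatement
\end{theorem}

With an additional term $-\binom{d+1}{2}$ on the right, this inequality occurs
in the proof of \cite[Theorem~1.6]{BBY}. The idea of summing it over the
dimensions, so that the coefficients of $|E_F|$ add up to one, is taken from
there.

Our method is Vill\'anyi's \cite{Villanyi}: pass to the closure, delete
vertices whose neighborhood is a clique, and expose the remaining vertices in
random order. The closest precedent is his proof sketch for redundant rigidity
\cite[Section~5]{Villanyi}, which treats $K=d(d+1)$ and
$|E_F|\le\binom{d+1}{2}$. We add two things. First, we observe that for
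arbitrary $K\ge d(d+1)$ and arbitrary $F$, the expected loss of rank at a
vertex $v$ is at most $\binom{d+1}{2}\deg_F(v)/K$. Second, we shorten his count
of the cliques in a neighborhood to a single exchange of vertices. The order
of the steps matters: running the random ordering argument in the union
matroid itself gives a bound quadratic in the number of subgraphs
\cite[Section~5]{GJKV}, whereas we run it in one rigidity matroid at a time.

\paragraph{Organization of the paper.}
Notation and the two standard results that we quote are collected in
Section~\ref{sec:preliminaries}. Theorems~\ref{thm:rank} and~\ref{thm:main}
are proved in Section~\ref{sec:packing}, and Section~\ref{sec:remarks} records
a strengthening.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}

Graphs are finite and simple. We write $N_G(v)$ and $\deg_G(v)$ for the
neighborhood and the degree of a vertex $v$, and $G[S]$ for the subgraph
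induced by $S$. A {\bf clique} is a set of pairwise adjacent vertices. A graph
is {\bf $k$-connected} if it has more than $k$ vertices and cannot be
disconnected by deleting fewer than $k$ of them.

The {\bf $d$-dimensional rigidity matroid} $\Rmat_d(G)$ is the matroid on
$E(G)$ given by the rows of the rigidity matrix of a generic realization of
$G$ in $\mathbb R^d$; see \cite{Whiteley}. Its restriction to a subgraph is
the rigidity matroid of that subgraph, so we use one symbol $r_d$ for the rank
of graphs and of edge sets. Whenever $d$ is fixed, $D$ stands for
$\binom{d+1}{2}$.

A graph $H$ is {\bf $d$-closed} if $r_d(H+xy)>r_d(H)$ for all distinct
nonadjacent $x,y\in V(H)$. Adding to a graph all edges spanned by its edge set
makes it $d$-closed and does not change its rank. In a $d$-closed graph, a
missing edge is not spanned by any subgraph. In particular, every $d$-rigid
induced subgraph is complete.

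\subsection{Rigidity and matroids}

The following facts are classical; see Tay and Whiteley \cite{TayWhiteley} or
Whiteley \cite{Whiteley}.

\begin{lemma}\label{lem:standard}
Let $d\ge1$, and let $v$ be a vertex of a graph $J$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A complete graph of order $n\ge d$ has rank $dn-D$.
\item $r_d(J)\ge r_d(J-v)+\min\{d,\deg_J(v)\}$.
\item If $\deg_J(v)\ge d+1$ and $v$ has nonadjacent neighbors $x,y$ with
$r_d(J-v+xy)>r_d(J-v)$, then $r_d(J)\ge r_d(J-v)+d+1$.
\end{enumerate}
\end{lemma}

Parts (b) and (c) are the rank forms of the Henneberg extensions. Independence
is preserved by adding a new vertex of degree at most $d$ (a $0$-extension),
and by replacing an edge $xy$ with a new vertex of degree $d+1$ adjacent to
$x$ and $y$ (a $1$-extension). One applies the former to a base $B$ of
$\Rmat_d(J-v)$ and the latter to $B+xy$.

We also need the matroid union theorem of Edmonds \cite{Edmonds}; see
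\cite[Section~11.3]{Oxley}.

\begin{theorem}\label{thm:union}
For matroids $M_1,\ldots,M_s$ on a finite set $E$, the largest value of
$\sum_i|I_i|$ over pairwise disjoint sets $I_i$, with $I_i$ independent in
$M_i$, equals
\[
\min_{X\subseteq E}\Bigl(|E\setminus X|+\sum_{i=1}^{s}r_{M_i}(X)\Bigr).
\]
\end{theorem}

\section{Mixed rigidity packings}\label{sec:packing}

We build a closed graph one vertex at a time, in random order. A vertex with
many earlier neighbors raises the rank by at least $d$, and by at least $d+1$
if these neighbors do not form a clique. We first count how often the extra
unit is gained. For a vertex of large degree whose neighborhood is not a
clique, the gain makes up for the orderings in which the vertex comes early.
The remaining vertices are either removed by induction or paid for by their
edges in $F$. This proves Theorem~\ref{thm:rank}, from which the packing
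follows.

\subsection{Clique bounds}

The bound below is Vill\'anyi's \cite[Lemmas~2.5 and~3.2]{Villanyi}. We prove
it by one injection.

\begin{lemma}\label{lem:cliques}
Let $v$ be a vertex of degree $k$ in a $d$-closed graph $H$, and suppose that
$N=N_H(v)$ is not a clique. For $d+1\le i\le k$, the proportion of $i$-subsets
of $N$ that are not cliques is at least $i/k$.
\end{lemma}

\begin{proof}
Fix $w\in N$. The proportion of $i$-subsets of $N$ that contain $w$ is $i/k$.
It therefore suffices to map those of them that are cliques injectively to
$i$-subsets of $N$ that avoid $w$ and are not cliques.

Let $S\subseteq N$ be a clique of size $i$ containing $w$. Some
$u\in N\setminus S$ has fewer than $d$ neighbors in the clique $S\cup\{v\}$.
Otherwise, adding the vertices of $N\setminus S$ one at a time and using
Lemma~\ref{lem:standard}(a) and (b), we would find that $H[N\cup\{v\}]$ is
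$d$-rigid, and hence complete. Choose such a vertex $u$ and map $S$ to
\[
S'=(S\setminus\{w\})\cup\{u\}.
\]
Since $u$ is adjacent to $v$, it has at most $d-2$ neighbors in $S$. As
$|S\setminus\{w\}|\ge d$, it is nonadjacent to at least two other vertices of
$S'$. Thus $S'$ is not a clique. No other vertex of $S'$ has this property,
because $S'\setminus\{u\}$ is a clique. Hence $S'$ determines $u$, and
therefore $S$.
\end{proof}

For $d=1$ the lemma is vacuous, since the components of a $1$-closed graph are
complete.

\subsection{Rank bounds}

Order the vertices of a graph $H=(V,E_H)$ uniformly at random, and let $P_v$
be the set of vertices that precede $v$. Following Jackson, Jord\'an and
Vill\'anyi \cite{JJV}, call
\[
\rc(v)=\mathbb E\bigl[\,r_d(H[P_v\cup\{v\}])-r_d(H[P_v])\,\bigr]
\]
the {\bf rank contribution} of $v$. In each ordering the differences telescope,
so
\begin{equation}\label{eq:sum}
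r_d(H)=\sum_{v\in V}\rc(v).
\end{equation}
The next two estimates come from the proof of \cite[Lemma~3.2]{Villanyi}; see
also \cite{JJV,JLV}.

\begin{lemma}\label{lem:contribution}
Let $v$ be a vertex of degree $k$ in a $d$-closed graph $H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rc(v)\ge d-D/(k+1)$.
\item If $k\ge2D$ and $N_H(v)$ is not a clique, then $\rc(v)\ge d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=N_H(v)\cap P_v$. Then $|S|$ is uniform on $\{0,\ldots,k\}$, and given
its size, $S$ is a uniformly random subset of $N_H(v)$. By
Lemma~\ref{lem:standard}(b) with $J=H[P_v\cup\{v\}]$, the vertex $v$ raises
the rank by at least $\min\{d,|S|\}$. Part (a) follows from
\[
\mathbb E\min\{d,|S|\}\ge d-\frac{d+(d-1)+\cdots+1}{k+1}=d-\frac{D}{k+1}.
\]

If $|S|\ge d+1$ and $S$ is not a clique, then, as $H$ is $d$-closed,
Lemma~\ref{lem:standard}(c) gives one further unit of rank. Under the
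hypotheses of (b), Lemma~\ref{lem:cliques} shows that this event has
probability at least
\[
\frac1{k+1}\sum_{i=d+1}^{k}\frac ik
=\frac1{k+1}\Bigl(\frac{k+1}{2}-\frac Dk\Bigr)
\ge\frac1{k+1}\cdot\frac k2\ge\frac{D}{k+1}.
\]
Adding the two estimates gives (b).
\end{proof}

\begin{rankagain}
\rankstatement
\end{rankagain}

\begin{proof}
We use induction on $n$. The graphs $H$ and $F$ are allowed to share edges, so
we may assume that $H$ is $d$-closed. Put $G=H\cup F$.

Suppose first that some vertex $v$ has $\deg_F(v)=0$ and that
$N_H(v)=N_G(v)$ is a clique of $H$. Since $H$ is not $d$-rigid, it is not
complete, so $N_H(v)\ne V\setminus\{v\}$. As $\deg_H(v)\ge K$, this gives
$n\ge K+2$; in particular, the present case does not arise when $n=K+1$. A
path of $G$ passing through $v$ can be shortened by the edge joining the two
neighbors of $v$ on it, so $G-v$ is $K$-connected. By
Lemma~\ref{lem:standard}(b),
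\[
r_d(H)\ge r_d(H-v)+d.
\]
Hence $H-v$ is not $d$-rigid, and the induction hypothesis for $H-v$ and $F-v$
yields the required bound.

Now suppose that there is no such vertex. We show that every $v\in V$ satisfies
\begin{equation}\label{eq:local}
\rc(v)\ge d-\frac DK\deg_F(v).
\end{equation}
Write $k=\deg_H(v)$ and $f=\deg_F(v)$, so that $k+f\ge K$. If $f=0$, then
$k\ge2D$ and $N_H(v)$ is not a clique, and Lemma~\ref{lem:contribution}(b)
applies. If $f\ge1$, then $f(k+1)\ge k+f\ge K$, so $D/(k+1)\le Df/K$, and
Lemma~\ref{lem:contribution}(a) applies. Summing \eqref{eq:local} over $V$ and
using \eqref{eq:sum}, we obtain $r_d(H)\ge dn-2D|E_F|/K$.
\end{proof}

\subsection{Proof of the packing theorem}

\begin{mainagain}
\mainstatement
\end{mainagain}

\begin{proof}
Put $D_i=\binom{d_i+1}{2}$, so that $\sum_i2D_i=K$. Let $G=(V,E)$ be
$K$-connected and of order $n$. For $X\subseteq E$ and $1\le i\le s$, we have
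\begin{equation}\label{eq:share}
r_{d_i}(X)\ge d_in-D_i-\frac{2D_i}{K}\,|E\setminus X|.
\end{equation}
This follows from Lemma~\ref{lem:standard}(a) if $(V,X)$ is $d_i$-rigid, and
otherwise from Theorem~\ref{thm:rank} with $E_H=X$ and $E_F=E\setminus X$.
Summing over $i$ gives
\[
|E\setminus X|+\sum_{i=1}^{s}r_{d_i}(X)\ge\sum_{i=1}^{s}(d_in-D_i).
\]
By Theorem~\ref{thm:union}, there are pairwise disjoint sets $I_i$,
independent in $\Rmat_{d_i}(G)$, of total size at least $\sum_i(d_in-D_i)$.
No $I_i$ has more than $d_in-D_i$ edges, so each has exactly that many. The
graphs $H_i=(V,I_i)$ form the required packing.

For sharpness we take an instance of the construction of Lov\'asz and Yemini
\cite{LovaszYemini}, which was extended to packings in
\cite[Lemma~6.1]{GJKV}. Let $k=K-1\ge3$. Replace each vertex of the complete
bipartite graph $K_{k,k}$ by a clique of size $k$, attaching one of its $k$
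edges to each vertex of the clique. The resulting graph $G$ has $n=2k^2$
vertices and consists of $2k$ disjoint cliques and a perfect matching $M$ of
size $k^2$. Deleting fewer than $k$ vertices leaves every clique nonempty and
destroys fewer than $k$ edges of $M$. Since $K_{k,k}$ is $k$-edge-connected,
$G$ is $k$-connected.

Let $H_i$ be a $d_i$-rigid spanning subgraph of $G$. As $k\ge d_i$, each clique
has rank $d_ik-D_i$, and so
\[
d_in-D_i\le|E(H_i)\cap M|+2k(d_ik-D_i).
\]
Thus $H_i$ uses at least $(2k-1)D_i$ edges of $M$. A packing would need at
least
\[
(2k-1)\sum_{i=1}^{s}D_i=\frac{(2k-1)(k+1)}{2}=k^2+\frac{k-1}{2}>|M|
\]
of these edges, which is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The corollaries and the orientation bounds in \cite{BBY} use the packing
theorem only through its statement. They can therefore also be proved without
the augmentation theorem.

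In deriving \eqref{eq:share} from Theorem~\ref{thm:rank} we gave away the term
$D_i$. Keeping it yields the following strengthening, whose case $s=1$ is due
to Vill\'anyi \cite[Section~5]{Villanyi}.

\begin{proposition}\label{prop:redundant}
With $d_1,\ldots,d_s$ and $K$ as in Theorem~\ref{thm:main}, let $G=(V,E)$ be
$K$-connected. For every $Z\subseteq E$ with $|Z|\le K/2$, the subgraphs
$H_1,\ldots,H_s$ can be chosen to avoid $Z$. The bound $K/2$ cannot be
increased to $K/2+1$.
\end{proposition}

\begin{proof}
Put $n=|V|$ and $E'=E\setminus Z$, and let $X\subseteq E'$. If $(V,X)$ is not
$d_i$-rigid, Theorem~\ref{thm:rank} gives
\[
r_{d_i}(X)\ge d_in-\frac{2D_i}{K}\Bigl(|E'\setminus X|+\frac K2\Bigr)
=d_in-D_i-\frac{2D_i}{K}\,|E'\setminus X|.
\]
Hence \eqref{eq:share} holds with $E'$ in place of $E$, and
Theorem~\ref{thm:union} provides the packing in $(V,E')$ as before.

For the last assertion, join two disjoint cliques of size $K$ by a perfect
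matching. This graph is $K$-connected. A $d_i$-rigid spanning subgraph uses at
least $(2Kd_i-D_i)-2(Kd_i-D_i)=D_i$ matching edges, so a packing uses at least
$K/2$ of them. No packing remains after $K/2+1$ of the $K$ matching edges are
deleted.
\end{proof}

\end{document}
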